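\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\qJL}{q_{\mathrm{JL}}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title[Bifurcation structure at the Joseph--Lundgren exponent]{An elementary proof of the classification of bifurcation structure at the Joseph--Lundgren exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Gelfand problem in a ball with a nonlinearity of Joseph--Lundgren critical growth, Kumagai found a criterion which decides whether the bifurcation curve turns finitely or infinitely many times. We give a short proof of this theorem which, apart from the radial symmetry of solutions, uses only textbook facts on ordinary differential equations. When the height of a solution is taken as the independent variable, the equation becomes a planar system which contracts near a slowly moving point. One estimate for this system yields the singular solution, the convergence of regular solutions to it, and its two-term expansion, in all dimensions $N\ge10$ at once. The classification then follows from Sturm comparison and a Wronskian identity.
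\end{abstract}

\maketitle

\section{Introduction}
Let $B_1$ denote the unit ball of $\R^N$, $N\ge3$. This paper concerns the shape of the solution set of
\begin{equation}\label{gelfand}
-\Delta u=\lambda f(u)\ \text{ in }B_1,\qquad u>0\ \text{ in }B_1,\qquad u=0\ \text{ on }\partial B_1,
\end{equation}
where $\lambda>0$ and
\begin{equation}\label{f1}
f\in C^2[0,\infty),\qquad f>0\ \text{ on }[0,\infty).\tag{$f_1$}
\end{equation}
Classical solutions are radial \cite{GNN}. They are therefore rescalings of the solutions $v(r,\alpha)$ of
\begin{equation}\label{ode}
v''+\frac{N-1}{r}v'+f(v)=0
\end{equation}
with $v(0)=\alpha>0$ and $v'(0)=0$. If $R(\alpha)$ is the first zero of $v(\cdot,\alpha)$, the corresponding parameter is $\lambda(\alpha)=R(\alpha)^2$. Suppose that $\lambda(\alpha)$ has a limit $\lambda_*\in(0,\infty)$ as $\alpha\to\infty$. The bifurcation diagram is said to be of \emph{Type I} if $\lambda(\alpha)-\lambda_*$ changes sign infinitely often as $\alpha\to\infty$, of \emph{Type II} if $\lambda(\alpha)$ is increasing, and of \emph{Type III} if $\lambda(\alpha)$ turns at least once but only finitely many times.

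Joseph and Lundgren \cite{JL} found the first two types for $f=e^u$ and $f=(1+u)^p$, and Miyamoto \cite{M14} found the third. General nonlinearities have been studied under the assumption
\begin{equation}\label{f2}
F(u):=\int_u^\infty\frac{ds}{f(s)}<\infty,\qquad q:=\lim_{u\to\infty}\frac{f'(u)^2}{f(u)f''(u)}<\frac{N+2}{4}.\tag{$f_2$}
\end{equation}
Miyamoto and Naito \cite{MN23} proved that $v(\cdot,\alpha)$ then converges to a singular solution as $\alpha\to\infty$. The dividing value of $q$ is
\[
\qJL=\frac{N-2\sqrt{N-1}}{4}.
\]
For $q>\qJL$ the diagram is of Type I \cite{M18}, while for $q<\qJL$ the diagram of $f_c:=f(\cdot+c)$ is of Type II when $c$ is large \cite{MN24}. Kumagai \cite{K} treated the borderline case by means of the condition
\begin{equation}\label{F1}
\lim_{u\to\infty}\bigl(F(u)f'(u)-\qJL\bigr)\bigl(-\log F(u)\bigr)^k=\gamma.\tag{$F_1$}
\end{equation}
Our purpose is to give a simple proof of the main result of that paper.

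\begin{theorem}[{\cite[Theorem 1.2]{K}}]\label{main}
Let $N\ge10$, and let $f$ satisfy \eqref{f1}, \eqref{f2} and \eqref{F1} with $0<k\le2$ and $\gamma\in\R$.
\begin{itemize}
\item[(i)] The bifurcation diagram of \eqref{gelfand} is of Type I if
\begin{equation}\label{A}
k<2\text{ and }\gamma>0,\qquad\text{or}\qquad k=2\text{ and }\gamma>\frac1{4\sqrt{N-1}}.\tag{A}
\end{equation}
\item[(ii)] Suppose that
\begin{equation}\label{B}
k<2\text{ and }\gamma<0,\qquad\text{or}\qquad k=2\text{ and }\gamma<\frac1{4\sqrt{N-1}}.\tag{B}
\end{equation}
Then $d\lambda/d\alpha\ne0$ for all large $\alpha$, and there is $c_0\ge0$ such that the diagram of $f_c$ is of Type II for every $c>c_0$. If in addition $f$ extends analytically to $(-\delta,\infty)$ for some $\delta>0$, then the diagram of $f$ is of Type II or Type III.
\end{itemize}
\end{theorem}

The model examples are the following, where $p_{\mathrm{JL}}=\qJL/(\qJL-1)$.

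\begin{corollary}[{\cite[Theorem 1.1]{K}}]\label{cor}
Let $f=e^u(1+u)^\gamma$ if $N=10$, and let $f=(1+u)^{p_{\mathrm{JL}}}(1+\gamma/\log(2+u))$ with $\gamma>-\log2$ if $N\ge11$. If $4\sqrt{N-1}\,\gamma>1$, every translate of $f$ satisfying \eqref{f1} has a diagram of Type I. If $4\sqrt{N-1}\,\gamma<1$, the diagram of $f$ is of Type II or Type III, and that of $f_c$ is of Type II for large $c$.
\end{corollary}

More recently, Kumagai and Miyamoto \cite{KM} excluded Type III for a class of super-exponential nonlinearities in dimension $10$. The only proof of Theorem \ref{main} that we know of is the original one. As in that proof, the central object here is the singular solution.

\begin{theorem}\label{singular}
Under the assumptions of Theorem \ref{main}, $v(\cdot,\alpha)$ converges in $C^1_\loc(0,\infty)$, as $\alpha\to\infty$, to a solution $V$ of \eqref{ode} with $V'<0$ and $V(0+)=\infty$. Moreover,
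\begin{gather}
r^2f'(V)=\frac{(N-2)^2}{4}+\frac{4\sqrt{N-1}\,\gamma+o(1)}{|2\log r|^k}\quad\text{as }r\to0,\label{expansion}\\
V\le f(V)\le r^{-(N-4)/2}\quad\text{for small }r.\label{growth}
\end{gather}
\end{theorem}

Here $f$ is extended to $\R$ as in Section 2. In \cite{K}, the convergence is quoted from \cite{MN23}, and \eqref{expansion} is obtained by two fixed point arguments, one for $N=10$ and one for $N\ge11$. Theorem \ref{main} is then deduced from a critical Hardy inequality, the $H^1$ regularity of $V$, a theorem of Brezis and V\'azquez \cite{BV}, and a compactness argument for the second derivative of $\lambda(\alpha)$.

We use none of these results, nor do we need the uniqueness or the Morse index of $V$. With $\log F(v)$ as the independent variable, all decreasing solutions of \eqref{ode} satisfy the same planar system, in which $f$ appears only through one slowly varying coefficient. Theorem \ref{singular} follows by applying one contraction estimate three times. Turning points of large norm are excluded by a Wronskian identity which involves only first derivatives in $\alpha$.

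Several ingredients are borrowed. The unknown $r^2/F(v)$ and the rescaling in Lemma \ref{entry} come from \cite{M18,MN23} (see also \cite{FI}), and the behavior of the limit equation goes back to \cite{JL}. Estimate \eqref{contraction} is the standard one for one-sided Lipschitz fields \cite[Section I.10]{HNW}, used as in Demidovich's theory of convergent systems \cite{PPWN}. Lemma \ref{separation} is a variant of \cite[Proposition 3.1]{MN24}, and counting intersections to obtain Type I is the method of \cite{M14,M15}. The idea that a divergent cubic integral rules out turning points is taken from \cite[Proposition 5.2]{K} and the works credited there. We prove all of these in the form in which they are needed.

Section 2 fixes the notation and checks the examples. Section 3 proves Theorem \ref{singular}. Section 4 compares the regular solutions with $V$, and Section 5 completes the proofs of Theorem \ref{main} and Corollary \ref{cor}.

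\section{Preliminaries}
Except in Lemma \ref{examples}, the assumptions of Theorem \ref{main} are in force. We extend $f$ to a positive $C^2$ function on $\R$ which is constant near $-\infty$. If $f$ has an analytic extension, we keep it near $0$. Then $F$ is a decreasing bijection from $\R$ onto $(0,\infty)$.

\begin{lemma}\label{convex}
We have $q=\qJL$, and $f'(u)\to\infty$ as $u\to\infty$. There is $u_0>0$ such that $f'(\tilde u)\le f'(u)$ whenever $u\ge u_0$ and $\tilde u\le u$.
\end{lemma}
\begin{proof}
By \eqref{F1}, $Ff'\to\qJL>0$, so $f'\to\infty$. L'Hospital's rule applied to $F/(1/f')$ gives $q=\qJL$. Hence $f''(u)>0$ for large $u$. The last assertion follows, since $f'$ is bounded on every half-line $(-\infty,u_1]$.
\end{proof}

We put $m=(N-2)/2$ and $a=1+\sqrt{N-1}\ge4$. Then $q=(a-2)^2/4\ge1$ and
\begin{equation}\label{constants}
\begin{gathered}
2N-4q=a^2,\qquad N+2-4q=2a,\qquad qa^2=m^2,\\
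a^2-4q=4\sqrt{N-1},\qquad m-2q=a-2\ge2.
\end{gathered}
\end{equation}
For functions of $r$ we write $\Delta h=h''+(N-1)h'/r$. A dot denotes $\partial/\partial\alpha$.

Equation \eqref{ode} reads $(r^{N-1}v')'=-r^{N-1}f(v)$, and on every half-line $(-\infty,u_1]$ the function $f$ lies between two positive constants. So a solution which starts to decrease exists for all larger $r$, has $v'<0$ there, and tends to $-\infty$. In particular this applies to $v(\cdot,\alpha)$, for which
\[
v'(r)=-\int_0^r(s/r)^{N-1}f(v(s))\,ds.
\]
The kernel is bounded by $1$, so the usual theorems on differentiable and analytic dependence on $\alpha$ apply. We have
\begin{equation}\label{variation}
\Delta\dot v+f'(v)\dot v=0,\qquad\dot v(0)=1,\qquad\dot v'(0)=0,
\end{equation}
and differentiating $v(R(\alpha),\alpha)=0$ gives
\begin{equation}\label{sign}
\operatorname{sgn}\dot\lambda(\alpha)=\operatorname{sgn}\dot v(R(\alpha),\alpha).
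\end{equation}

The next lemma is needed only for Corollary \ref{cor}.

\begin{lemma}\label{examples}
The functions in Corollary \ref{cor} satisfy \eqref{f2}, and they satisfy \eqref{F1} with $k=2$ and the given $\gamma$.
\end{lemma}
\begin{proof}
Let $g=(f/f')'=1-ff''/f'^2$ for large $u$. Direct differentiation gives $g=\gamma(1+u+\gamma)^{-2}$ if $N=10$, and $g=1/p_{\mathrm{JL}}+(\gamma+o(1))(p_{\mathrm{JL}}\log u)^{-2}$ if $N\ge11$. In both cases \eqref{f2} holds with $q=\qJL$, and $(g-1+1/q)(\log f)^2\to\gamma$. Three applications of L'Hospital's rule give $Ff'\to q$, then $\log f/\log F\to-q$, and finally
\[
\lim_{u\to\infty}\frac{F-q/f'}{F(\log F)^{-2}}=\lim_{u\to\infty}q\Bigl(g-1+\frac1q\Bigr)(\log F)^2=\frac\gamma q.
\]
Multiplying by $Ff'$, we obtain \eqref{F1}.
\end{proof}

\section{Asymptotic behavior of the singular solution}
\subsection{The planar system}
For a solution of \eqref{ode} with $v'<0$, we set
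\begin{equation}\label{change}
t=\log F(v),\qquad x=r^2e^{-t},\qquad y=2-rt'=2+\frac{rv'}{f(v)F(v)}.
\end{equation}
The map $(r,v,v')\mapsto(t,x,y)$ is a diffeomorphism from $\{r>0,\,v'<0\}$ onto $\{x>0,\,y<2\}$. Define $Q$ by $Q(\log F(u))=F(u)f'(u)$. Then $r^2f'(v)=Q(t)x$, and \eqref{F1} says that
\begin{equation}\label{Q}
Q(t)=q+(\gamma+o(1))|t|^{-k}\quad\text{as }t\to-\infty.
\end{equation}
Since $(fF)'=Ff'-1$, equation \eqref{ode} becomes
\begin{equation}\label{teq}
\Delta t=e^{-t}+(Q(t)-1)t'^2.
\end{equation}
In terms of $x$ and $y$,
\begin{equation}\label{xy}
rx'=xy,\qquad ry'=2N-4Q-x-(N+2-4Q)y-(Q-1)y^2.
\end{equation}
Because $rt'=2-y>0$, we may take $t$ as the independent variable. Thus \eqref{ode} is equivalent to
\begin{equation}\label{system}
\frac{dX}{dt}=G(X,Q(t)),\qquad X=(x,y),
\end{equation}
where $G(X,Q)$ is the pair of right-hand sides in \eqref{xy} divided by $2-y$. Note that $G(\cdot,Q)$ vanishes at $(2N-4Q,0)$. For $Q=q$ this point is $E:=(a^2,0)$.

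Let $X_\alpha(t)$, $t>\log F(\alpha)$, be the solution of \eqref{system} given by $v(\cdot,\alpha)$. We first show that it comes close to $E$ at an early time.

\begin{lemma}\label{entry}
For each open neighborhood $\mathcal U$ of $E$ there are times $\tau_\alpha$, tending to $-\infty$ as $\alpha\to\infty$, such that $X_\alpha(\tau_\alpha)\in\mathcal U$ for all large $\alpha$.
\end{lemma}
\begin{proof}
Let $T$ be the maximal solution of
\begin{equation}\label{limit}
\Delta T=e^{-T}+(q-1)T'^2,\qquad T(0)=T'(0)=0.
\end{equation}
Then $T'>0$ for $r>0$, and $(x,y)=(r^2e^{-T},2-rT')$ solves \eqref{xy} with $Q\equiv q$. The function
\[
z:=ry'+ay=a^2-x-ay-(q-1)y^2
\]
equals $2a$ at $r=0$. Suppose that it has a first zero. There $y>0$, since $(r^ay)'=r^{a-1}z$, and hence $x<a^2$. At that point $ry'=-ay$, so
\[
rz'=(a^2-x)y+2a(q-1)y^2>0,
\]
which is impossible. Therefore $z>0$, $0<y<2$ and $0<x<a^2$ for $r>0$. So $T$ is global and $x$ increases to a positive limit. On the $\omega$-limit set of $(x,y)$, which is invariant under \eqref{xy}, $x$ is a positive constant. This forces $y=0$ and then $x=a^2$. Hence $(x,y)\to E$ as $r\to\infty$, and we fix $\rho$ with $(x,y)(\rho)\in\mathcal U$.

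By \eqref{teq}, the function
\[
T_\alpha(r)=\log F\bigl(v(\sqrt{F(\alpha)}\,r,\alpha)\bigr)-\log F(\alpha)
\]
solves \eqref{limit} with $q$ replaced by $Q(\log F(\alpha)+T_\alpha)$. Let $\xi=|T_\alpha-T|+|T_\alpha'-T'|$. As long as $r\le\rho$ and $\xi\le1$, the integral forms of the two equations and \eqref{Q} give $\xi(r)\le o(1)+C\int_0^r\xi$ as $\alpha\to\infty$. By Gronwall's inequality, $T_\alpha\to T$ in $C^1[0,\rho]$. For $\tau_\alpha=\log F(\alpha)+T_\alpha(\rho)$ we conclude that
\[
X_\alpha(\tau_\alpha)=\bigl(\rho^2e^{-T_\alpha(\rho)},\,2-\rho T_\alpha'(\rho)\bigr)\to(x,y)(\rho).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{singular}}
By \eqref{constants},
\[
D_XG(E,q)=\frac12\begin{pmatrix}0&a^2\\-1&-2a\end{pmatrix},
\]
whose only eigenvalue is $-a/2\le-2$. Declaring a suitably scaled Jordan basis orthonormal, we obtain an inner product on $\R^2$, with norm $\|\cdot\|$, such that $\langle D_XG(E,q)Z,Z\rangle\le-\frac32\|Z\|^2$. By continuity, there are a ball $\mathcal B=\{\|X-E\|\le2\eta\}\subset\{x>0,\,y<2\}$ and $t_0<0$ such that
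\[
\langle D_XG(X,Q(t))Z,Z\rangle\le-\|Z\|^2,\qquad\|G(E,Q(t))\|\le\eta
\]
for all $X\in\mathcal B$, $t\le t_0$ and $Z\in\R^2$.

Let $X$ be a solution of \eqref{system} and $Y$ any $C^1$ curve, both lying in $\mathcal B$ on an interval $[\tau,t]$ with $t\le t_0$. Since $\mathcal B$ is convex, wherever $X\ne Y$ we have
\[
\frac{d}{dt}\|X-Y\|\le-\|X-Y\|+\Bigl\|\frac{dY}{dt}-G(Y,Q)\Bigr\|.
\]
Consequently,
\begin{equation}\label{contraction}
\|X(t)-Y(t)\|\le e^{\tau-t}\|X(\tau)-Y(\tau)\|+\sup_{[\tau,t]}\Bigl\|\frac{dY}{dt}-G(Y,Q)\Bigr\|.
\end{equation}
We use this estimate with three choices of $Y$.

\smallskip
\emph{Step 1: $Y\equiv E$.} Take $\tau_\alpha$ from Lemma \ref{entry} with $\|X_\alpha(\tau_\alpha)-E\|<\eta$. By \eqref{contraction}, $X_\alpha$ cannot reach $\partial\mathcal B$ during $[\tau_\alpha,t_0]$. So it stays in $\mathcal B$ on this interval.

\smallskip
\emph{Step 2: $Y=X_\beta$.} For $\max\{\tau_\alpha,\tau_\beta\}\le t\le t_0$ we get
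\[
\|X_\alpha(t)-X_\beta(t)\|\le4\eta\,e^{\max\{\tau_\alpha,\tau_\beta\}-t}.
\]
Hence, as $\alpha\to\infty$, $X_\alpha$ converges locally uniformly on $(-\infty,t_0]$ to a solution $X_*=(x_*,y_*)$ of \eqref{system} with values in $\mathcal B$. Let $V$ be the corresponding solution of \eqref{ode}, continued to all larger $r$. As $t\to-\infty$ we have $2\log r=t+\log x_*=t+O(1)$ and $F(V)=e^t\to0$. So $V$ is defined on $(0,\infty)$, with $V'<0$ and $V(0+)=\infty$. The convergence $X_\alpha(t_0)\to X_*(t_0)$ means that the Cauchy data $(r,v,v')$ at the height $F^{-1}(e^{t_0})$ converge to those of $V$. Therefore $v(\cdot,\alpha)\to V$ in $C^1_\loc(0,\infty)$.

\smallskip
\emph{Step 3: $Y(t)=(a^2-4\gamma|t|^{-k},0)$.} This point is a zero of $G(\cdot,q+\gamma|t|^{-k})$, and it lies in $\mathcal B$ for large $|t|$. By \eqref{Q}, $G(Y,Q)=o(|t|^{-k})$, and clearly $dY/dt=o(|t|^{-k})$. Taking $X=X_*$ and letting $\tau\to-\infty$ in \eqref{contraction}, we obtain
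\[
x_*=a^2-(4\gamma+o(1))|t|^{-k},\qquad y_*=o(|t|^{-k})\qquad\text{as }t\to-\infty.
\]
It follows that
\[
r^2f'(V)=Qx_*=qa^2+\bigl((a^2-4q)\gamma+o(1)\bigr)|t|^{-k}.
\]
This is \eqref{expansion}, by \eqref{constants} and $t=2\log r+O(1)$. Finally, $r(\log f(V))'=Q\,(y_*-2)\to-2q$, so $f(V)=r^{-2q+o(1)}$. Since $2q<m-1$ and $f(u)\ge u$ for large $u$, this gives \eqref{growth}.\qed

\section{Separation and intersection}
Let $R_*$ be the zero of $V$ and $\lambda_*=R_*^2$. By Theorem \ref{singular},
\begin{equation}\label{lambda}
R(\alpha)\to R_*\quad\text{and}\quad\lambda(\alpha)\to\lambda_*\qquad\text{as }\alpha\to\infty.
\end{equation}
The difference $D_\alpha=V-v(\cdot,\alpha)$ is a nontrivial solution of
\begin{equation}\label{difference}
\Delta D_\alpha+b_\alpha D_\alpha=0,\qquad b_\alpha=\int_0^1f'(V-sD_\alpha)\,ds,
\end{equation}
and $b_\alpha\to f'(V)$ locally uniformly on $(0,\infty)$. Put $d_\alpha=|D_\alpha(R_*)|+|D_\alpha'(R_*)|>0$. By continuous dependence on the data at $R_*$, every sequence $\alpha_n\to\infty$ has a subsequence along which
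\begin{equation}\label{chi}
D_{\alpha_n}/d_{\alpha_n}\to\chi\quad\text{in }C^1_\loc(0,\infty),
\end{equation}
where $\chi$ is a nontrivial solution of
\begin{equation}\label{linear}
\Delta\chi+f'(V)\chi=0\quad\text{in }(0,\infty).
\end{equation}

We compare \eqref{linear} with an Euler equation, as in Kneser's oscillation test \cite[Chapter XI]{H}. For $\omega\ge0$ and $0<r<1$, the function
\[
\psi_\omega=r^{-m}|\log r|^{1/2}\cos(\omega\log|\log r|)
\]
satisfies
\begin{equation}\label{euler}
r^2\Delta\psi_\omega+\Bigl(m^2+\frac{1/4+\omega^2}{(\log r)^2}\Bigr)\psi_\omega=0.
\end{equation}
Conditions \eqref{A} and \eqref{B} enter only through the following consequence of \eqref{expansion}, in which the limit may be infinite:
\begin{equation}\label{threshold}
\lim_{r\to0}\,(\log r)^2\bigl(r^2f'(V)-m^2\bigr)\quad
\begin{cases}>1/4&\text{under \eqref{A}},\\<1/4&\text{under \eqref{B}}.\end{cases}
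\end{equation}

\begin{lemma}\label{separation}
Assume \eqref{B}. There is $r_0\in(0,R_*)$ such that, for every $\alpha>0$,
\[
v<V,\qquad f'(v)\le f'(V)\qquad\text{and}\qquad\dot v>0\qquad\text{on }(0,r_0].
\]
\end{lemma}
\begin{proof}
By \eqref{euler} and \eqref{threshold}, we can choose $r_0<1$ such that $V(r_0)\ge u_0$ and $\Delta\psi_0+f'(V)\psi_0<0$ on $(0,r_0]$. The function $h=D_\alpha$ is positive near $0$, and $h/\psi_0\to0$ as $r\to0$ by \eqref{growth}. Suppose that $h$ has a first zero $r_1\le r_0$. On $(0,r_1)$, Lemma \ref{convex} gives $b_\alpha\le f'(V)$, so $\Delta h+f'(V)h\ge0$. The quotient $h/\psi_0$ attains a maximum $M>0$ at a point of $(0,r_1)$. There $M\psi_0-h$ has a local minimum with value $0$, and
\[
0\le\Delta(M\psi_0-h)<-f'(V)(M\psi_0-h)=0.
\]
This contradiction proves $v<V$ on $(0,r_0]$, and hence $f'(v)\le f'(V)$. In view of \eqref{variation}, the same argument now applies to $h=\dot v$.
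\end{proof}

\begin{lemma}\label{intersection}
Assume \eqref{A}. The number of zeros of $D_\alpha$ in $(0,R_*)$ tends to infinity as $\alpha\to\infty$.
\end{lemma}
\begin{proof}
By \eqref{threshold} and Sturm comparison with $\psi_\omega$ for a small $\omega>0$, every nontrivial solution of \eqref{linear} changes sign infinitely often as $r\to0$. By \eqref{chi}, the number of zeros cannot remain bounded along any sequence $\alpha_n\to\infty$.
\end{proof}

We also need a rough lower bound for nonoscillatory solutions.

\begin{lemma}\label{lower}
Let $\varphi$ be a nontrivial solution of \eqref{linear} which is nonnegative near $0$. Then there is $\kappa>0$ such that $\varphi\ge\kappa r^{1-m}$ and $r\varphi'/\varphi<1-m$ for small $r$.
\end{lemma}
\begin{proof}
The zeros of $\varphi$ are simple, so $\varphi>0$ near $0$. By \eqref{expansion}, on some interval $(0,r_1]$ the function $\mu=m+r\varphi'/\varphi$ satisfies
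\[
-r\mu'=\mu^2+r^2f'(V)-m^2\ge\mu^2-\tfrac12.
\]
If $\mu\ge1$ at some point of $(0,r_1]$, then $\mu$ blows up at a finite value of the time $-\log r$, which is impossible. Hence $\mu<1$, that is, $r^{m-1}\varphi$ is decreasing on $(0,r_1]$.
\end{proof}

\section{Bifurcation structure}
We begin with the oscillatory case.

\begin{proof}[Proof of Theorem \ref{main} (i)]
The function $D_\alpha'(r)+iD_\alpha(r)$ is continuous and nonzero on the quadrant $r,\alpha>0$, so it has a continuous argument $\theta(r,\alpha)$. On the connected set $\{V(r)>\alpha\}$ we have $D_\alpha>0$, and we normalize $\theta$ to lie in $(0,\pi)$ there. At every zero of $D_\alpha$ we have $\theta'=1$. Thus $\theta$ crosses multiples of $\pi$ only upwards as $r$ increases, and Lemma \ref{intersection} gives $\theta(R_*,\alpha)\to\infty$ as $\alpha\to\infty$. By continuity, $v(R_*,\alpha)=-D_\alpha(R_*)$ takes both signs for arbitrarily large $\alpha$. Its sign is that of $\lambda(\alpha)-\lambda_*$. Together with \eqref{lambda}, this shows that the diagram is of Type I.
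\end{proof}

Next, we exclude turning points of large norm.

\begin{proposition}\label{noturn}
Assume \eqref{B}. Then $\dot\lambda(\alpha)\ne0$ for all large $\alpha$.
\end{proposition}
\begin{proof}
Suppose that $\dot\lambda(\alpha_n)=0$ with $\alpha_n\to\infty$. We write $v_n$, $R_n$, $d_n$ for $v(\cdot,\alpha_n)$, $R(\alpha_n)$, $d_{\alpha_n}$. By \eqref{sign}, a positive multiple $w_n$ of $\dot v(\cdot,\alpha_n)$ satisfies $w_n(R_n)=0$ and $|w_n'(R_n)|=1$. Along a subsequence, \eqref{chi} holds and, by \eqref{variation} and \eqref{lambda}, $w_n$ converges in $C^1_\loc(0,\infty)$ to a nontrivial solution $\varphi$ of \eqref{linear} with $\varphi(R_*)=0$. By Lemma \ref{separation}, $\chi$ and $\varphi$ are nonnegative on $(0,r_0]$, so Lemma \ref{lower} applies to both.

The Wronskian $W_n=r^{N-1}(w_n'\varphi-w_n\varphi')$ satisfies
\begin{equation}\label{wronskian}
W_n'=r^{N-1}\bigl(f'(V)-f'(v_n)\bigr)w_n\varphi.
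\end{equation}
It is positive near $0$, because $w_n'/w_n\to0$ and $\varphi'/\varphi\to-\infty$ as $r\to0$. It is nondecreasing on $(0,r_0]$ by Lemma \ref{separation}. Hence $W_n>0$ on $(0,r_0]$.

Near $R_*$, the derivatives $w_n'$ are bounded and the $v_n'$ are bounded away from $0$. Since $w_n$ and $v_n$ both vanish at $R_n$,
\[
|w_n(R_*)|\le C_1|R_n-R_*|\le C_2|v_n(R_*)|\le C_2d_n.
\]
As $\varphi(R_*)=0$, we obtain $W_n(R_*)\le Cd_n$. We now integrate \eqref{wronskian} over $(\varepsilon,R_*)$, divide by $d_n$, and let $n\to\infty$. This gives
\begin{equation}\label{cubic}
\int_\varepsilon^{R_*}f''(V)\,\chi\varphi^2\,r^{N-1}\,dr\le C\qquad\text{for all }\varepsilon\in(0,r_0).
\end{equation}
On the other hand, \eqref{f2}, \eqref{expansion} and \eqref{growth} show that, for small $r$,
\[
f''(V)\ge\frac{f'(V)^2}{2qf(V)}\ge\frac{r^{m-5}}{2q}.
\]
By Lemma \ref{lower} and $N-1=2m+1$, the integrand in \eqref{cubic} is therefore bounded below near $0$ by a positive multiple of
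\[
r^{m-5}\,r^{3(1-m)}\,r^{2m+1}=r^{-1}.
\]
This contradicts \eqref{cubic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii) and Corollary \ref{cor}]
The first assertion of (ii) is Proposition \ref{noturn}.

Let $c>c_0:=V(r_0)$, with $r_0$ as in Lemma \ref{separation}. The regular solution for $f_c$ with initial value $\alpha>0$ is $v(\cdot,\alpha+c)-c$. Its zero $R_c(\alpha)$ is less than $r_0$, since $v(r_0,\alpha+c)<V(r_0)<c$. Lemma \ref{separation} and \eqref{sign}, applied to $f_c$, give $\dot R_c(\alpha)>0$ for every $\alpha>0$. By Theorem \ref{singular}, $R_c(\alpha)\to V^{-1}(c)$ as $\alpha\to\infty$. So the diagram of $f_c$ is of Type II.

Now let $f$ be analytic. Then so is $\lambda(\alpha)$, by the implicit function theorem. As $\alpha\to0$ we have $R(\alpha)\to0$ and $\dot v(R(\alpha),\alpha)\to1$, so $\dot\lambda>0$ for small $\alpha$. By Proposition \ref{noturn}, the zeros of the analytic function $\dot\lambda$ thus lie in a compact subset of $(0,\infty)$, and there are finitely many of them. In view of \eqref{lambda}, the diagram is of Type II or Type III.

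Finally, the functions in Corollary \ref{cor} are analytic in a neighborhood of $[0,\infty)$, and \eqref{f2} and \eqref{F1} are invariant under translations of $f$. So the corollary follows from Theorem \ref{main} and Lemma \ref{examples}.
\end{proof}

\end{document}
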